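\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,fullpage,tikz,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Lk}{Lk}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{Thm}{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CoA}{Corollary A}
\newtheorem*{CoB}{Corollary B}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{rk}{Remark}

\begin{document}

\title[Equivariant CE Equivalence After One Suspension]
{CAT(0) Boundaries are Equivariantly CE Equivalent After One Suspension, but Not Before}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bestvina asked whether all boundaries of a CAT(0) group $G$ are cell-like
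equivalent. Guilbault and Mooney proved the $G$-equivariant form of this
statement for Croke-Kleiner admissible groups and conjectured it in general.

We show that the equivariant statement fails already for one-dimensional
boundaries. Varying one angle in a fixed $2$-complex produces a continuum of
boundaries of a single group, no two of which are equivariantly cell-like
equivalent. The obstruction is a real number read from the action, and it can
distinguish two actions on the same CAT(0) space. On the other hand, we show
for every CAT(0) group that the equivariant statement becomes true after one
suspension. In particular it is true for all CAT(0) groups with infinite
center.
\end{abstract}

\maketitle

This paper concerns the equivariant form of Question~2.6 on Bestvina's problem
list \cite{BestvinaQuestions}, as formulated by Guilbault and Mooney in
\cite{GM1}.\medskip

\noindent\textbf{Bestvina's Equivariant Cell-like Equivalence Question.}
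\emph{If $G$ acts geometrically on CAT(0) spaces $X_1$ and $X_2$, must
$\partial X_1$ and $\partial X_2$ be $G$-equivariantly cell-like
equivalent?}\medskip

\noindent The question goes back to Croke and Kleiner \cite{CK1}, who changed
the homeomorphism type of a boundary by varying the angles in a $2$-complex
made of tori. Wilson \cite{Wilson} showed that uncountably many types occur in
their family. Guilbault and Mooney \cite{GM2} then proved that equivariant
cell-like equivalence does not see these changes, either for that group or for
any of the admissible groups of \cite{CK2}. We construct a different
$2$-complex of tori, for which it sees every change of the angle.

\begin{ThmA}
There is a CAT(0) group $G$ with a continuum of one-dimensional boundaries, no
two of which are $G$-equivariantly cell-like equivalent.
\end{ThmA}

The invariant we use depends on the action and not just on the space.

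\begin{CoA}
There is a group with two geometric actions on the same CAT(0) $2$-complex
whose boundary actions are not equivariantly cell-like equivalent.
\end{CoA}

A small change in the question makes the answer positive for every group. Let
$\Sigma$ denote suspension, with the group fixing both suspension points.

\begin{ThmB}
If $G$ acts geometrically on CAT(0) spaces $X_1$ and $X_2$, then
$\Sigma\partial X_1$ and $\Sigma\partial X_2$ are $G$-equivariantly cell-like
equivalent.
\end{ThmB}

\begin{CoB}
Bestvina's Equivariant Cell-like Equivalence Question has a positive answer
for every CAT(0) group with infinite center.
\end{CoB}

\begin{rk}
Dimension one is the least possible in Theorem~A. If a boundary is
zero-dimensional, then the space contains no flat plane and the group is
hyperbolic, so all of its boundaries are equivariantly homeomorphic
\cite[Chapter~III.H]{BH}.

The group in Theorem~A is virtually torsion free, but it has torsion and the
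proof uses it. For its torsion free subgroups of finite index we prove less:
they are counterexamples to the Main Conjectures of \cite{GM1} and \cite{GM2}.
The non-equivariant question is not treated here.
\end{rk}

\section{Introduction}

By a \emph{compactum} we mean a compact metrizable space. It is
\emph{cell-like} if it has the shape of a point, as every contractible
compactum does. A surjection of compacta is \emph{cell-like}, or CE, if its
fibers are. Two compacta with $G$-actions are \emph{$G$-equivariantly cell-like
equivalent} if they are the ends of a finite chain
\begin{equation}\label{eq:zigzag}
Z_0\longleftarrow Z_1\longrightarrow Z_2\longleftarrow\cdots
\longrightarrow Z_{2n}
\end{equation}
of compacta with $G$-actions and equivariant cell-like maps. We place no bound
on the dimensions of the intermediate spaces.

Our negative results hold for a larger class of maps. Call a compactum
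\emph{acyclic} if it has the integral \v{C}ech cohomology of a point, and call
a surjection of compacta acyclic if its fibers are. Cell-like maps are acyclic.

\subsection{CAT(0) groups and their boundaries}

All CAT(0) spaces in this paper are proper. An action is \emph{geometric} if it
is proper, cocompact and by isometries. We write $\partial X$ for the visual
boundary and $\overline X=X\cup\partial X$, both with the cone topology. Our
reference is \cite{BH}. Three standard facts will be used often.
\begin{itemize}
\item Sliding along geodesics contracts $\overline X$ to any chosen point of
$X$.
\item If two sequences in $X$ stay a bounded distance apart and one converges
to a point of $\partial X$, then so does the other, with the same limit.
\item For $r\ge R$, radial projection onto the sphere of radius $R$ about a
point is $(R/r)$-Lipschitz outside the open ball of radius $r$ about that
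point.
\end{itemize}

\subsection{The schmear and the Main Conjecture}

Let $G$ act geometrically on $X_1$ and $X_2$, and consider an orbit of the
diagonal action on $X_1\times X_2$. Its limit set in $\partial(X_1\times X_2)$
is the \emph{schmear}, and its limit set in $\overline{X_1}\times\overline{X_2}$
is the \emph{F-set}. Each projects equivariantly onto both boundaries. The Main
Conjecture of \cite{GM1} says that the projections of the schmear are
cell-like. The Main Conjecture of \cite{GM2} says the same of the F-set. Either
would answer Bestvina's question. The fibers are known always to be connected
\cite[Theorem~4]{GM2}.

\subsection{The main results}

Theorem~A follows from the next statement and Lemma~\ref{le:span}.

\begin{Thm}[Main Theorem]\label{Thm:main}
There are a virtually torsion free group $G$, a $2$-complex $X$ on which it
acts, and a continuous family of $G$-invariant piecewise Euclidean CAT(0)
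metrics on $X$, indexed by a nondegenerate interval $J$, with the following
properties. Write $X_\theta$ for $X$ with the metric indexed by $\theta$.
\begin{enumerate}
\item $G$ acts geometrically on each $X_\theta$, and $\partial X_\theta$ is
one-dimensional.
\item If $\theta\ne\theta'$, then no compactum with a $G$-action has
equivariant acyclic maps onto both $\partial X_\theta$ and
$\partial X_{\theta'}$.
\end{enumerate}
\end{Thm}

The same spaces rule out the schmear, the F-set, and every other construction
that compactifies $X$. No equivariance is assumed here.

\begin{Thm}[No Common Resolution]\label{Thm:schmear}
Let $\theta\ne\theta'$, and let $\widehat X$ be a metrizable compactification
of $X$ such that the identity extends to maps
$p:\widehat X\to\overline{X_\theta}$ and
$p':\widehat X\to\overline{X_{\theta'}}$. Then neither $p$ nor $p'$ is acyclic.
In particular, both Main Conjectures fail for every finite index subgroup of
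$G$.
\end{Thm}

\subsection{Relationship to earlier work}

Besides admissible groups, the equivariant question was known to have a
positive answer for hyperbolic groups, for groups with isolated flats
\cite{HK}, and for certain products, including those of a hyperbolic group
with $\Z^n$ \cite{BR,Ruane}. Without equivariance, all boundaries of a CAT(0)
group have the same shape \cite{Bestvina,Ontaneda}, and those of a product of
two infinite groups are cell-like equivalent \cite{Mooney}.

The idea that unbounded winding obstructs cell-like equivalence is Ferry's
\cite{Ferry}. He used it to distinguish a circle from a circle with a ray
spiraling onto it. Staley \cite{Staley} showed that an equivariant
quasi-isometry can send a geodesic ray to a curve with a complicated limit set.
In his examples the fibers of the schmear are still cells \cite{GM1}. In ours
the curve winds around a circle that is essential in the boundary. The tori we
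use, one for each triangle of a triangulated surface, resemble those in the
Dicks-Leary presentations of Bestvina-Brady groups \cite{DL}. The involutions
are added by the basic construction of \cite{Davis}.

Theorem~B is an equivariant counterpart, for boundaries, of Hastings' theorem
on suspensions of strong shape equivalences \cite{Hastings}, which is the tool
behind \cite{Mooney}. Its proof uses the boundary swapping idea of Bestvina
\cite{Bestvina}, extended to groups with torsion by Guilbault and Moran
\cite{GMoran}.

\section{Suspended Boundaries are Equivariantly CE Equivalent}

We prove Theorem~B first, by comparing both suspensions with the one-point
compactification $X_2^+$.

\begin{proof}[Proof of Theorem~B]
We may assume $G$ is infinite. There are continuous equivariant maps
$f:X_1\to X_2$ and $h:X_2\to X_1$. To get $f$, choose $x_2\in X_2$ and a
compactly supported continuous function $\psi\ge0$ on $X_1$ whose translates
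form a partition of unity. Let $f(x)$ be the barycenter of the measure
$\sum_g\psi(g^{-1}x)\delta_{gx_2}$. Barycenters in a CAT(0) space depend
continuously on the measure \cite{Sturm}. The map $h$ is built in the same way.

Both maps are proper, since the actions are proper and cocompact. An invariant
continuous function on a cocompact space is bounded, so $hf$ is a bounded
distance from the identity. Set
\[
M=\{(y,h(y))\mid y\in X_2\}\ \cup\ \bigl(\{\infty\}\times\partial X_1\bigr)
\ \subset\ X_2^+\times\overline{X_1}.
\]
This set is $G$-invariant, and it is closed because $h$ is proper. We regard it
as $X_2\cup\partial X_1$. A sequence $y_n\in X_2$ converges to
$\xi\in\partial X_1$ exactly when $h(y_n)\to\xi$.

\begin{claim}
$M$ is contractible.
\end{claim}

Extend $h$ and $f$ by the identity on $\partial X_1$, to get
$\overline h:M\to\overline{X_1}$ and $\overline f:\overline{X_1}\to M$. The
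first is a coordinate projection. The second is continuous because $hf$ is a
bounded distance from the identity. For $y\in X_2$, let $H_t(y)$ run along the
geodesic from $y$ to $fh(y)$. The function $d(h(H_t(y)),h(y))$ is invariant and
continuous on $X_2\times[0,1]$, hence bounded. So $H$ extends by the identity
on $\partial X_1$ to a homotopy from $\mathrm{id}_M$ to
$\overline f\,\overline h$. The latter map factors through the contractible
space $\overline{X_1}$, which proves the claim.

Let $N_1$ be $M$ with a cone attached along $\partial X_1$. Let $N_2$ be
$\overline{X_2}$ with a cone attached along $\partial X_2$. Collapsing $M$ or
$\overline{X_2}$ gives a suspension, and collapsing either cone gives $X_2^+$.
We obtain equivariant maps
\[
\Sigma\partial X_1\longleftarrow N_1\longrightarrow X_2^+
\longleftarrow N_2\longrightarrow\Sigma\partial X_2 .
\]
Each has a single nondegenerate fiber, and that fiber is contractible.
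\end{proof}

\begin{proof}[Proof of Corollary~B]
Abelian subgroups of a CAT(0) group are finitely generated
\cite[Corollary~II.7.6]{BH}, so $G$ has a central element $z$ of infinite
order. Let $G$ act geometrically on $X_1$ and $X_2$. By
\cite[Theorem~II.6.8]{BH}, the minset of $z$ in $X_i$ is a $G$-invariant convex
subspace $Y_i\times\R$. The group preserves the splitting and acts on $\R$ by
translations. Hence $\partial X_i=\Sigma\partial Y_i$ equivariantly.

The quotient $G/\langle z\rangle$ acts geometrically on
$(Y_i\times\R)/\langle z\rangle$, which is the product of $Y_i$ with a circle.
So it acts geometrically on $Y_i$. Now apply Theorem~B to
$G/\langle z\rangle$.
\end{proof}

\section{The Spiral Group}\label{sec:group}

We now build the spaces $X_\theta$. Each will contain a flat plane cut into
larger and larger triangles, with each triangle lying in a periodic flat.
Changing $\theta$ will twist this plane infinitely many times.

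The \emph{girth} of a metric graph is the length of its shortest embedded
cycle. A locally injective, length preserving map of graphs will be called an
\emph{immersion}. If the target of an immersion has girth at least $2\pi$, then
so does the source.

\subsection{A Spiral Triangulation}

Let $\omega=e^{i\pi/3}$, and let $P\subset\C$ be the regular hexagon with
vertices $\omega^k$. For $\theta$ near $\pi/6$, put
$\mu_\theta=\sqrt{12}\,e^{i\theta}$ and
\[
v_{j,k}=\mu_\theta^{\,j}\,\omega^k\qquad(j\in\Z,\ k\in\Z/6).
\]
The triangles of \emph{level} $j$ are
\[
A_{j,k}=[v_{j,k},\,v_{j,k+1},\,v_{j+1,k}]\quad\text{and}\quad
B_{j,k}=[v_{j,k},\,v_{j+1,k-1},\,v_{j+1,k}].
\]

When $\theta=\pi/6$ we have $\mu_\theta=2+2\omega$ and $\mu_\theta^2=12\omega$.
The twelve triangles of level $0$ then fill the ring between $P$ and
$\mu_\theta P$, as in Figure~\ref{fig:spiral}. The sides of $A_{0,k}$ have
lengths $1,\sqrt7,\sqrt7$, and those of $B_{0,k}$ have lengths
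$\sqrt{12},\sqrt7,\sqrt7$. So all the triangles are acute.

Fix a compact interval $J\subset(0,\pi/3)$ around $\pi/6$, small enough that
for $\theta\in J$ the triangles are still acute and still triangulate that
ring. The triangles of all levels form a triangulation $\Delta_\theta$ of
$\C\setminus\{0\}$. We use the same name for corresponding cells of the various
$\Delta_\theta$, and we write $\Delta=\Delta_{\pi/6}$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.24]
\fill[gray!30] (0:1)--(60:1)--(90:3.464)--(120:12)--(60:12)--(30:3.464)--cycle;
\foreach \k in {0,60,...,300}{
  \draw (\k:1)--(\k+60:1)--(\k+30:3.464)--cycle;
  \draw (\k+30:3.464)--(\k+90:3.464)--(\k+60:12)--cycle;
  \draw (\k:12)--(\k+60:12);
}
\end{tikzpicture}
\caption{The hexagon $P$ and levels $0$ and $1$ of $\Delta$. The shaded
triangles begin the strip used in Section~\ref{sec:rates}.}
\label{fig:spiral}
\end{figure}

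Let $\widetilde\Gamma_\theta$ be the graph with a vertex for each triangle and
for each edge of $\Delta_\theta$. A triangle $T$ is joined to each of its sides
$e$ by a \emph{leg} of length $\pi/2-\alpha$, where $\alpha$ is the angle of
$T$ opposite $e$. Thus the path from one side of $T$ through $T$ to another
side has length equal to the angle between those sides. In particular it is
shorter than $\pi/2$.

The next lemma is a case of a familiar inequality for Delaunay triangulations;
compare \cite{Rivin}.

\begin{lemma}\label{le:planar}
$\widetilde\Gamma_\theta$ has girth at least $2\pi$.
\end{lemma}

\begin{proof}
Suppose an embedded cycle passes through the edges $e_1,\dots,e_n$ in order.
Joining consecutive midpoints gives a simple closed polygon $c$ that crosses
each $e_i$ once. Direct each $e_i$ from the inside of $c$ to the outside. Two
consecutive edges then both point toward their common vertex, or both point
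away from it. So the direction of one can be turned into the direction of the
next, through the angle at that vertex, while staying transverse to $c$.

This gives an outward vector field along $c$. By Hopf's theorem on turning
tangents, it makes one full turn. Hence the angles add up to at least $2\pi$.
\end{proof}

For an integer $m\ge1$, let $\sigma$ be the automorphism
$v_{j,k}\mapsto v_{j+2m,k-m}$. It acts on $\Delta_\theta$ as a similarity of
ratio $12^m$, and on $\Delta$ as the dilation $z\mapsto12^mz$. All legs are
longer than some $\epsilon>0$ independent of $\theta$, and adjacent triangles
have levels differing by at most one. We can therefore fix $m$ so that distinct
points in a $\sigma$-orbit in $\widetilde\Gamma_\theta$ are at least $2\pi$
apart, for all $\theta\in J$. The finite graph
\[
\Gamma_\theta=\widetilde\Gamma_\theta/\langle\sigma\rangle
\]
then has girth at least $2\pi$. We call the $\sigma$-orbits of triangles and
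edges \emph{types}, and we denote a cell and its type by the same letter. The
two triangle types at an edge type are distinct.

Edges of $\Delta$ of the same type are parallel, so each edge type $e$
determines a pair of opposite directions in $\C$. For a triangle $T$, let $a_T$
be the linear part of the affine map from $T$ in $\Delta$ to $T$ in
$\Delta_\theta$. Define a Euclidean norm on $\C$ by
\[
|w|_T=|a_T(w)|.
\]
It depends only on $\theta$ and the type of $T$, because $a_{\sigma T}$ is
$a_T$ followed by a rotation. If $T$ and $T'$ share an edge $e$, then their
norms agree on vectors parallel to $e$.

\subsection{Chambers and Panels}

Let $W$ be the right-angled Coxeter group with one generator $t_T$ for each
triangle type, in which two generators commute when their types share an edge.
Put $V_T=\langle t_T\rangle$. For an edge type $e$ between $T$ and $T'$, put
$V_e=\langle t_T,t_{T'}\rangle\cong(\Z/2)^2$.

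Fix an integer $N\ge\max\{2,\pi/\epsilon\}$. Coxeter groups are residually
finite, so $W$ has a finite quotient $Q$ in which every nontrivial element of
word length at most $2N$ survives. We regard $V_T$ and $V_e$ as subgroups of
$Q$ as well.

For $H=W$ or $Q$, define a graph $\Gamma^H_\theta$. Its vertices are the
\emph{chambers} $(T,gV_T)$ and the \emph{panels} $(e,gV_e)$, where $g\in H$.
Whenever $e$ is a side of $T$, join $(T,gV_T)$ to $(e,gV_e)$ by a leg of the
same length as in $\Gamma_\theta$. Each chamber has three panels, one for each
side, and each panel lies in four chambers. The graph is connected, because
$\Gamma_\theta$ is connected and the $t_T$ generate $H$.

\begin{lemma}\label{le:chambers}
$\Gamma^Q_\theta$ has girth at least $2\pi$.
\end{lemma}

\begin{proof}
Suppose there is a shorter embedded cycle. It passes through chambers
$(T_i,g_iV_{T_i})$, indexed by $i\in\Z/n$, and $n<N$. Each $g_i^{-1}g_{i+1}$
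lies in some $V_e$, and the product of these $n$ elements is trivial in $Q$.
This product is a word of length at most $2N$, so it is trivial in $W$. Hence
the cycle lifts to an embedded cycle in $\Gamma^W_\theta$.

Let $\tau$ be its image in $\Gamma_\theta$. The total length of $\tau$ is less
than $2\pi$, so $\tau$ is a tree. A closed path in a tree covers each leg of
its image at least twice, so in fact $\tau$ has total length less than $\pi$.
Since $\Gamma_\theta$ has girth at least $2\pi$, it follows that
\begin{itemize}
\item[($*$)] every reduced path in $\Gamma_\theta$ of length less than $\pi$
with both ends in $\tau$ lies in $\tau$.
\end{itemize}

Make $\tau$ a tree of groups, with vertex groups $V_T$ and $V_e$, and with the
group $V_T$ on each leg at $T$. Let $S$ be the set of triangle types having a
side in $\tau$. By ($*$), a member of $S$ either has just one side in $\tau$,
or lies in $\tau$ together with the legs to all of its sides in $\tau$. So the
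fundamental group of the tree of groups is a right-angled Coxeter group with
exactly one generator for each member of $S$. Two of its generators commute
when the types share a side in $\tau$.

Suppose $T,T'\in S$ share a side $f$ that is not in $\tau$. Choose sides $e$ of
$T$ and $e'$ of $T'$ in $\tau$. The reduced path $e,T,f,T',e'$ is shorter than
$\pi$, contrary to ($*$). Hence the fundamental group maps isomorphically onto
the special subgroup of $W$ generated by $S$ \cite[\S4.1]{Davis}.

It follows that the preimage of $\tau$ in $\Gamma^W_\theta$ is a disjoint union
of copies of the Bass-Serre tree \cite[\S I.4]{Serre}. It cannot contain the
lifted cycle.
\end{proof}

From now on, chambers and panels are those of $\Gamma^Q_\theta$. For a chamber
$C$ of type $T$, let $S_C$ be the circle of directions in $\C$, with the angle
metric of $|\cdot|_T$. It has length $2\pi$. Form a graph $L_\theta$ from these
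circles as follows. For each panel, of type $e$ say, identify each of the two
directions parallel to $e$ across the four chambers of that panel.

\begin{lemma}\label{le:biglink}
$L_\theta$ has girth at least $2\pi$.
\end{lemma}

\begin{proof}
Let $c$ be an embedded cycle. If it lies in one circle, its length is $2\pi$.
Otherwise, cut $c$ into arcs at the points where it changes circles. Each arc
lies in some $S_C$, and each of its ends belongs to a panel of $C$. So $c$
determines a closed walk in $\Gamma^Q_\theta$, which does not backtrack at any
panel.

An arc whose ends belong to the same panel has length $\pi$. An arc whose ends
belong to different panels has length at least $\min\{\alpha,\pi-\alpha\}$,
where $\alpha$ is the angle between the corresponding sides of the triangle.
This minimum is $\alpha$, because the triangle is acute. So $c$ is at least as
long as the walk.

If the image of the walk contains a cycle, Lemma~\ref{le:chambers} finishes the
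proof. If not, the image is a tree and the walk backtracks at two different
leaves. These leaves are chambers, so $c$ contains two arcs of length $\pi$.
\end{proof}

\subsection{The Complex}

Let $\Omega$ be the lattice $(2+2\omega)\Z[\omega]$, and let $\T=\C/\Omega$.
Every edge of $\Delta$ is parallel to an element of $\Omega$. So for each edge
type $e$, the line through $0$ parallel to $e$ projects to a circle
$\ell_e\subset\T$. We need three facts about $\Delta$.
\begin{itemize}
\item[(a)] If $e$ is a side of a triangle of level $j\ge0$ and is not a side of
$P$, then $e$ projects into $\ell_e$. Indeed, $e$ has an endpoint in $\Omega$.
\item[(b)] If $e$ is a side of $P$, then its projection is disjoint from
$\ell_e$. Indeed, $\Omega$ is generated by $3+i\sqrt3$ and $2i\sqrt3$, so
imaginary parts of its elements lie in $\sqrt3\,\Z$. The side
$[\omega,\omega^2]$ is horizontal at height $\sqrt3/2$. The other sides follow
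by rotation.
\item[(c)] $P$ embeds in $\T$. Indeed, its diameter is $2$, and nonzero
elements of $\Omega$ have length at least $\sqrt{12}$.
\end{itemize}

We assemble a complex $K_\theta$ in two steps. First, for each chamber $C$ of
type $T$, take a copy $\T_C$ of $\T$ with the flat metric given by $|\cdot|_T$.
For each panel, of type $e$ say, identify the copies of $\ell_e$ in its four
chambers by the identity map.

Second, for each $g\in Q$, take a copy $P_g$ of the regular hexagon $P$. Attach
its side along $T=A_{0,k}$ to the torus of the chamber $(T,gV_T)$, by the
projection $\C\to\T$. This is consistent at the corner $v_{0,k}$. The triangles
$A_{0,k-1},B_{0,k},A_{0,k}$ are consecutive around that corner, and by (a) the
corner projects into the circles along which their tori are glued.

All of the gluings are isometric. Choose a triangulation of $\T$ by straight
triangles in which $P$ and every $\ell_e$ are subcomplexes. This makes
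$K_\theta$ a finite piecewise Euclidean $2$-complex. Its cell structure does
not depend on $\theta$, and the shapes of its cells vary continuously. It is
connected, since all the tori meet at the point $0$. The group $Q$ acts on it
by isometries, through left multiplication on the labels.

\begin{prop}\label{prop:npc}
Every link in $K_\theta$ has girth at least $2\pi$.
\end{prop}

\begin{proof}
Links of interior points of hexagons are circles of length $2\pi$. Let $y$ be
any other point. All gluings respect the projection to $\T$, so $y$ has a well
defined image $z\in\T$. We will immerse $\Lk(y)$ in $L_\theta$ and apply
Lemma~\ref{le:biglink}.

Each torus $\T_C$ through $y$ contributes the circle $S_C$ to $\Lk(y)$. Two
such circles are glued only along the directions of a common panel whose circle
$\ell_e$ contains $z$. Here we use that the three panels of a chamber have
different directions. Thus the union of these circles immerses in $L_\theta$.

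It remains to map the arcs contributed by the hexagons, which occur only when
$z\in\partial P$. The arc from $P_g$ consists of the directions at $z$ pointing
into $P$. In $\Delta_\theta$, these directions are covered by triangles of
level $-1$: one triangle if $z$ is interior to a side, and three if $z$ is a
corner. Send a direction $w$ lying in such a triangle $T$ to the direction
$a_T^{-1}(w)$ in the circle of the chamber $(T,gV_T)$. This immerses the arc,
and at its ends it agrees with the map already defined.

Finally we check local injectivity at an end of such an arc. The end is a
direction parallel to a side $e$ of $P$. It lies in $S_C$, where $C=(A,gV_A)$
and $A$ is the triangle of level $0$ along $e$. By (b), it lies in no other
circle of $\Lk(y)$. By (c), the only hexagon arcs ending there are those of
$P_g$ and $P_{gt_A}$. Let $B$ be the triangle of level $-1$ along $e$. The two
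arcs start out into the circles of $(B,gV_B)$ and $(B,gt_AV_B)$. These chambers
differ from each other and from $C$, so the map is locally injective.
\end{proof}

By the link condition and the Cartan-Hadamard theorem
\cite[II.5.2, II.5.6, II.4.1]{BH}, the universal cover $X_\theta$ of $K_\theta$
is CAT(0). Let $G$ be the group of all lifts of elements of $Q$. Neither $G$
nor its action on the underlying complex $X$ depends on $\theta$. The action on
each $X_\theta$ is geometric, and $\pi_1K_\theta$ is a torsion free subgroup of
finite index.

\subsection{Flats and Involutions}

Tile the Euclidean plane by $P$ and the triangles of $\Delta_\theta$ of level
$j\ge0$, and map it to $K_\theta$ as follows. Send $P$ to the hexagon $P_1$
labeled by the identity of $Q$. Send a triangle $T$ affinely to its position in
$\Delta$, and then project it to the torus of the chamber $(T,V_T)$. By (a),
these maps agree on common edges.

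Each piece is mapped by a local isometry, and pieces with a common edge go to
different tori or hexagons. So each circle of directions is immersed in a link.
An immersed loop of length $2\pi$ in a graph of girth at least $2\pi$ is
isometrically embedded. Our map is therefore locally an isometric embedding,
and it lifts to an isometric embedding of the plane in $X_\theta$
\cite[Proposition~II.4.14]{BH}.

Call the image $F$. We choose the lift so that $F$ and its tiles are the same
subsets of $X$ for all $\theta$. In $X_\theta$ we identify $F$ with $\C$, so
that its vertices are the points $\mu_\theta^j\omega^k$ with $j\ge0$. Let $o$
be the center of $P\subset F$, and let $D$ be the open disk of radius $1/2$
about $o$. It is an open subset of $X$, and its metric does not depend on
$\theta$.

By the same argument, each torus of $K_\theta$ lifts to flat planes in
$X_\theta$. For a triangle $T$ of $F$, let $F_T$ be the lift of the torus of
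$(T,V_T)$ that contains $T$.

\begin{lemma}\label{le:involutions}
For the triangles $T$ of $F$ there are involutions $s_T\in G$, independent of
$\theta$, with the following properties.
\begin{enumerate}
\item $s_T$ fixes $F_T$ pointwise.
\item If $T$ and $T'$ share an edge, then $s_T$ and $s_{T'}$ commute, and
$F_T\cap F_{T'}$ contains a geodesic line.
\item Distinct triangles give distinct involutions.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $t_T\in Q$ fixes the torus of $(T,V_T)$ pointwise. Let $s_T$ be its
lift fixing $F_T$ pointwise. Point stabilizers in $G$ inject into $Q$, so $s_T$
is an involution.

Suppose $T$ and $T'$ share an edge $e$. Then $s_T$ and $s_{T'}$ have a common
fixed point, so they commute because $t_T$ and $t_{T'}$ do. Both flats contain
the lift of $\ell_e$ through $e$. This proves (1) and (2).

For (3), we show that the fixed set of $s_T$ meets $F$ exactly in $T$. The
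intersection is convex and contains $T$. If it were larger, it would contain an
open subset of a tile sharing an edge with $T$. But $t_T$ moves $P_1$ to a
different hexagon, and it moves the chamber $(T',V_{T'})$ of each neighboring
triangle to a different chamber. So $s_T$ fixes no such open set.
\end{proof}

\section{Notes on Acyclic Maps}

We use three classical results about compacta, with \v{C}ech cohomology
throughout.
\begin{itemize}
\item An acyclic map induces isomorphisms on integral cohomology. This is the
Vietoris-Begle theorem \cite[\S6.9]{Spanier}.
\item The group $\check H^1(Z;\Z)$ is naturally the group of continuous maps
$Z\to\R/\Z$ modulo those that lift to $\R$ \cite[\S8.1]{Spanier}.
\item If an involution acts on a compactum with the mod $2$ cohomology of a
point, then its fixed set also has the mod $2$ cohomology of a point. This is
Smith's theorem, which needs no dimension hypothesis for compact spaces
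\cite[\S III.7]{Bredon}.
\end{itemize}

\begin{lemma}\label{le:span}
If $Y$ and $Y'$ are $G$-equivariantly cell-like equivalent, then some compactum
with a $G$-action has equivariant acyclic maps onto both.
\end{lemma}

\begin{proof}
Given acyclic maps $Z\to Y_0\leftarrow Z'$, the projections of the fiber product
$Z\times_{Y_0}Z'$ have the same fibers as these maps, so they are acyclic. A
composition of acyclic maps is acyclic, by the Vietoris-Begle theorem applied
over each fiber of the second map. These two operations shorten the chain
\eqref{eq:zigzag} to a single pair of maps, and they preserve equivariance.
\end{proof}

\begin{lemma}\label{le:descent}
Let $p:Z\to Y$ be acyclic. Every map $Z\to\R/\Z$ has the form $u\circ p+h$ for
some continuous $u:Y\to\R/\Z$ and $h:Z\to\R$.
\end{lemma}

\begin{proof}
This says that $p^*$ is onto in degree one.
\end{proof}

Write $Z^H$ for the fixed set of a subgroup or element $H$.

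\begin{lemma}\label{le:smith}
Let $p:Z\to Y$ be an equivariant acyclic map, and let $H$ be generated by one
involution or by two commuting involutions. Then $p:Z^H\to Y^H$ is onto and has
connected fibers.
\end{lemma}

\begin{proof}
For $y\in Y^H$, the fiber $p^{-1}(y)$ is $H$-invariant and has the mod $2$
cohomology of a point. Apply Smith's theorem once or twice. The fixed set of
$H$ in the fiber has the mod $2$ cohomology of a point, so it is nonempty and
connected.
\end{proof}

\section{Winding Rates of the Spiral Group}\label{sec:rates}

Consider the strip of triangles in $F$ given by
\[
T_{2j}=A_{j,0},\qquad T_{2j+1}=B_{j,1}\qquad(j\ge0).
\]
Consecutive triangles share an edge. Put $s_n=s_{T_n}$. This sequence of
elements of $G$ does not depend on $\theta$.

\subsection{Overview of Proof}

In $X_\theta$, the strip turns about $o$ through the angle $\theta$ every two
steps. The fixed sets of the $s_n$ follow the strip out to infinity, so the
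boundary action records this turning.

In Section~\ref{subsec:threads} we define the rate at which a circle-valued map
winds along these fixed sets, on any compactum with a $G$-action. Smith's
theorem shows that equivariant acyclic maps preserve the set of rates. In
Section~\ref{subsec:compute} we find that for $\partial X_\theta$ this set is
$\frac{\theta}{4\pi}\Z$. The remaining results are deduced in
Sections~\ref{subsec:conclusion} and~\ref{subsec:fibers}.

\subsection{Rates and Threads}\label{subsec:threads}

Let $Z$ be a compactum with a $G$-action. A map $u:Z\to\R/\Z$ \emph{winds at
rate} $\rho\in\R$ if, for all large $n$, there are continuous lifts
$u_n:Z^{s_n}\to\R$ of $u$ such that
\begin{enumerate}
\item $u_n=u_{n+1}$ on $Z^{s_n}\cap Z^{s_{n+1}}$, and
\item $|u_n-\rho n|$ is bounded by a constant independent of $n$.
\end{enumerate}
A \emph{thread} in $Z$ is a sequence of compact connected sets
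$E_n\subset Z^{s_n}$ with $E_n\cap E_{n+1}\ne\emptyset$ for all $n$.

\begin{lemma}\label{le:rates}
Let $p:Z\to Y$ be an equivariant map of compacta.
\begin{enumerate}
\item If $u:Y\to\R/\Z$ winds at rate $\rho$ and $h:Z\to\R$ is continuous, then
$u\circ p+h$ winds at rate $\rho$.
\item If $Z$ has a thread, then a map $Z\to\R/\Z$ winds at no more than one
rate.
\item If $p$ is acyclic and $Y$ has a thread, then $Z$ has a thread.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the lifts $u_n\circ p+h$, and note that $h$ is bounded.

For (2), two systems of lifts differ on $E_n$ by an integer constant. Since
$E_n$ meets $E_{n+1}$, this constant is the same for all large $n$. So the two
rates agree.

For (3), let $(E_n)$ be a thread in $Y$, and put
$E_n'=Z^{s_n}\cap p^{-1}(E_n)$. By Lemma~\ref{le:smith}, $E'_n\to E_n$ is a
surjection of compacta with connected fibers. So $E_n'$ is connected. A point
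of $E_n\cap E_{n+1}$ is fixed by the commuting involutions $s_n$ and $s_{n+1}$.
By Lemma~\ref{le:smith} again, its fiber contains a point fixed by both. That
point lies in $E_n'\cap E_{n+1}'$.
\end{proof}

\subsection{Rates in a CAT(0) Boundary}\label{subsec:compute}

We first show that a circle-valued map winds only a bounded amount on a distant
convex set.

\begin{lemma}\label{le:convex}
Let $X'$ be a CAT(0) space with basepoint $o$, and let $u:\partial X'\to\R/\Z$
be continuous. There are constants $R$ and $b$, and a continuous extension of
$u$ to $\overline{X'}\setminus B(o,R)$, with the following property. If
$C\subset X'$ is a nonempty closed convex set missing the open ball $B(o,R)$,
then the values of any lift $\overline C\to\R$ of $u$ lie in an interval of
length $b$.
\end{lemma}

\begin{proof}
The circle is an ANR, so $u$ extends to a neighborhood of $\partial X'$. Let
$\pi$ denote radial projection to the sphere of radius $R$ about $o$. For
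$R\ge1$ large enough, $u$ is defined outside $B(o,R)$, and for $x,y$ outside
that ball
\begin{equation}\label{eq:modulus}
d(\pi x,\pi y)\le1\quad\Longrightarrow\quad d(u(x),u(y))<1/4 .
\end{equation}
Otherwise, letting $R\to\infty$ would give two sequences that converge to the
same boundary point while their $u$-values stay $1/4$ apart.

Let $q$ be the point of $C$ closest to $o$, and let $r=d(o,q)\ge R$. Since $C$
is dense in $\overline C$, it is enough to bound the change in the lift along
$[q,x]$ for each $x\in C$.

Consider first the part of $[q,x]$ within distance $(R+2)r$ of $q$. On $C$ the
map $\pi$ is $(R/r)$-Lipschitz, so this part projects to a path of length at
most $R(R+2)$. By \eqref{eq:modulus}, the lift changes along it by at most
$(R(R+2)+1)/4$.

Now let $y$ be a point of the remaining part. By convexity of the metric, $y$
is within distance $r$ of some $y'\in[o,x]$. Both $y$ and $y'$ lie outside
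$B(o,Rr)$, where $\pi$ is $(1/r)$-Lipschitz. Hence
$d(\pi y,\pi x)=d(\pi y,\pi y')\le1$. So on the remaining part $u$ stays within
$1/4$ of $u(x)$, and the lift changes by less than $1/4$.
\end{proof}

For the sake of Corollary~A we work in slightly greater generality. A
\emph{$\theta$-space} is a CAT(0) space with a proper isometric $G$-action that
contains $X_\theta$ as an invariant convex subspace and contains $D$ as an open
subset. Of course $X_\theta$ is one.

\begin{prop}\label{prop:rate}
Let $X'$ be a $\theta$-space.
\begin{enumerate}
\item $\partial X'$ has a thread.
\item Every map $u:\partial X'\to\R/\Z$ winds at rate $k\theta/4\pi$, where $k$
is the degree of $u$ on the circle $\partial F$.
\item There is such a map with $k=1$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{le:involutions}, the circles $\partial F_{T_n}$ form a thread.
Radial projection from $o$ onto the circle $\partial D$ has degree one on
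$\partial F$. This proves (1) and (3).

For (2), extend $u$ as in Lemma~\ref{le:convex}. Let $C_n$ be the fixed set of
$s_n$ in $X'$. It is closed and convex, and it contains $T_n$. The $s_n$ are
distinct and the action is proper, so $C_n$ misses $B(o,R)$ for all large $n$.
We consider only such $n$.

An isometry that fixes a point of $X'$ and a point of $\overline{X'}$ fixes the
geodesic between them. So the fixed set of $s_n$ in $\overline{X'}$ is
$\overline{C_n}$. For the same reason, $\overline{C_n}$ and
$\overline{C_n}\cap\overline{C_{n+1}}$ both contract along geodesics to a point
of $T_n\cap T_{n+1}$. Hence $u$ has lifts $u_n:\overline{C_n}\to\R$, and these
can be chosen inductively so that $u_n=u_{n+1}$ on
$\overline{C_n}\cap\overline{C_{n+1}}$. By Lemma~\ref{le:convex}, each $u_n$
takes its values in an interval of length $b$.

It remains to estimate one value of each $u_n$. The set
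$\overline F\setminus B(o,R)$ is a compact annulus, and on it
\[
u=\frac{k}{2\pi}\arg{}+h\pmod\Z
\]
for some continuous real function $h$, which is bounded. The edge
$[v_{j,0},v_{j+1,0}]$ lies in $T_{2j}$ and subtends the angle $\theta$ at $o$.
So $u_{2j}-h$ increases by $k\theta/2\pi$ along this edge. The point
$v_{j+1,0}$ lies in $T_{2j}$, $T_{2j+1}$ and $T_{2j+2}$, so $u_{2j}$,
$u_{2j+1}$ and $u_{2j+2}$ agree there. Summing over $j$ shows that
\[
u_{2j}(v_{j,0})-\frac{jk\theta}{2\pi}
\]
is bounded independently of $j$. Therefore $u_n-nk\theta/4\pi$ is bounded on
$\overline{C_n}$, uniformly in $n$. Restricting the $u_n$ to the boundary
proves (2).
\end{proof}

\subsection{Comparing Two Angles}\label{subsec:conclusion}

\begin{prop}\label{prop:compare}
Let $X'$ be a $\theta$-space and $X''$ a $\theta'$-space, with
$\theta\ne\theta'$. No compactum with a $G$-action has equivariant acyclic maps
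onto both $\partial X'$ and $\partial X''$.
\end{prop}

\begin{proof}
Assume $\theta<\theta'$, and suppose $p:Z\to\partial X'$ and
$p':Z\to\partial X''$ are such maps. By Proposition~\ref{prop:rate}, some
$u:\partial X'\to\R/\Z$ winds at rate $\theta/4\pi$. By Lemma~\ref{le:descent},
\[
u\circ p=u'\circ p'+h
\]
for some $u':\partial X''\to\R/\Z$ and $h:Z\to\R$. By
Proposition~\ref{prop:rate}, $u'$ winds at rate $k\theta'/4\pi$ for some
integer $k$.

Lemma~\ref{le:rates}(1) shows that $u\circ p$ winds at both of these rates.
Since $\partial X'$ has a thread, parts (3) and (2) of that lemma give
$\theta=k\theta'$. This is impossible, because $0<\theta<\theta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
The group and the metrics were constructed in Section~\ref{sec:group}, and (2)
is a case of Proposition~\ref{prop:compare}. Only the dimension remains. The
boundary contains the circle $\partial F$, so its dimension $d$ is at least
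one. By Geoghegan and Ontaneda \cite{GO}, $H^{d+1}_c(X;\Z)\ne0$. Since $X$ is a
$2$-complex, $d=1$.
\end{proof}

\begin{proof}[Proof of Corollary~A]
Choose a point $o'$ in the interior of the hexagon $P\subset F$ and outside
$\overline D$. Its stabilizer in $G$ is trivial. Join copies of $X_\theta$ and
$X_{\theta'}$ by unit intervals attached at the orbit of $o'$, following the
Bass-Serre tree of $G*G$. The result is a CAT(0) $2$-complex
$X_{\theta,\theta'}$ on which $G*G$ acts geometrically, with the first factor
stabilizing a copy of $X_\theta$ and the second a copy of $X_{\theta'}$.

Exchanging the factors gives an isometry from $X_{\theta,\theta'}$ to
$X_{\theta',\theta}$. So these two actions may be viewed as actions on one
space. Restricted to the first free factor, one is a $\theta$-space and the
other is a $\theta'$-space. For $\theta\ne\theta'$, apply Lemma~\ref{le:span}
and Proposition~\ref{prop:compare}.
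\end{proof}

\subsection{F-Fibers of the Spiral Group}\label{subsec:fibers}

The last argument does not use the involutions.

\begin{proof}[Proof of Theorem~\ref{Thm:schmear}]
By symmetry, it is enough to show that $p$ is not acyclic. Suppose it is.
Identify $\partial D$ with $\R/\Z$. Radial projection from $o$ gives
deformation retractions
\[
u:\overline{X_\theta}\setminus D\to\partial D\quad\text{and}\quad
u':\overline{X_{\theta'}}\setminus D\to\partial D .
\]

Let $E=\widehat X\setminus D$, which is compact. A map of compactifications
sends remainder to remainder, so $p$ restricts to an acyclic map
$E\to\overline{X_\theta}\setminus D$. Hence restriction
$\check H^1(E;\Z)\to\check H^1(\partial D;\Z)$ is an isomorphism. The maps
$u\circ p$ and $u'\circ p'$ agree on $\partial D$. So their difference
$u'\circ p'-u\circ p$ lifts to a continuous function $h:E\to\R$, which must be
bounded.

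On the other hand, the edge $[v_{j,0},v_{j+1,0}]$ of $F$ subtends the angle
$\theta$ at $o$ in $X_\theta$, and the angle $\theta'$ in $X_{\theta'}$. Thus
$h(v_{j+1,0})-h(v_{j,0})=(\theta'-\theta)/2\pi$ for every $j\ge0$, and $h$ is
unbounded. This is a contradiction.

For the last assertion, let $G_0$ be a finite index subgroup of $G$. Embed $X$
diagonally in $X_\theta\times X_{\theta'}$. The image lies within a bounded
distance of a $G_0$-orbit. So the remainder of its closure in
$\overline{X_\theta\times X_{\theta'}}$ is the schmear of $G_0$, and the
remainder of its closure in $\overline{X_\theta}\times\overline{X_{\theta'}}$
is the F-set. Both closures are compactifications of the kind just considered.
So each projection of the schmear or of the F-set has a fiber that is not
acyclic.
\end{proof}

\begin{rem}
The bad fibers can be seen directly. Outside $P$, the identity map of $F$
conjugates multiplication by $\mu_\theta$ to multiplication by $\mu_{\theta'}$.
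So along any $X_\theta$-ray in $F$ from $o$, the $X_{\theta'}$-argument is
unbounded, and the ray accumulates on all of $\partial F$ in
$\partial X_{\theta'}$. Thus the F-set contains $\partial F\times\partial F$.

The fiber over a point of $\partial F$ therefore contains a circle on which
$u'$ has degree one. This circle is also a loop in the Tits topology. So the
contractibility of F-fibers in the Tits topology, observed for the examples in
\cite[\S1.5]{GM2}, fails in general as well.
\end{rem}

\end{document}
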